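# A Schrödinger Equation with Friction Valid Beyond Caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a wave equation for a particle with linear friction in any dimension. It involves neither the phase of the wavefunction nor a preferred origin. It has a unique global solution for every state with finite second moments, nodes and vortices included. The damped equation of motion holds exactly for expectation values, the energy never increases, and in a quadratically confining potential every solution approaches an eigenspace. For superpositions of separated wave packets and WKB waves, the whole phase-space distribution follows the damped classical flow, through caustics, with an error of the optimal order $\sqrt\hbar$. We also show that three remaining features are forced: excited stationary states, a restriction on the states having the correct classical limit, and nonlocality.

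---

Canonical quantization starts from a flow that preserves volume in phase space, and so gives no prescription for dissipative motion. The simplest such motion is that of a particle of unit mass in $n$ dimensions obeying

$$\ddot x+\gamma\dot x+\nabla V=0,\qquad \gamma>0. \tag{1}$$

Its flow $\Phi_t$ on the points $z=(x,p)$, with $p=\dot x$, multiplies volumes by $e^{-n\gamma t}$.

One way to describe (1) quantum mechanically is to use mixed states, by eliminating a reservoir [1] or postulating a master equation [2]. The other, which we follow, is to look for a deterministic equation for a wavefunction. The Caldirola–Kanai equation [3] is of this kind, but it depends explicitly on time and makes the commutator of position and velocity decay. Avoiding this has led to nonlinear equations.

Kostin [4] added a potential proportional to the phase of $\psi$, while Albrecht and Hasse [5] used terms built from $\langle x\rangle$ and $\langle p\rangle$. Polychronakos and Tzani [6] found a family of local equations, labelled by $0\le\alpha\le\gamma$, which begins with Kostin's. Every member contains the multivalued phase, a preferred point of space, or both. The phase is a real obstacle. Global weak solutions of the hydrodynamic form of Kostin's equation exist [7], but the global well-posedness results we know of require a density bounded away from zero [8]. Moreover, the criterion used in [6] for the classical limit is that (1) hold on average. As we will see, this does not ensure that overlapping waves of different momenta are each slowed down.

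In this paper we obtain an equation which meets that criterion exactly, is free of these difficulties, and has a classical limit in a much stronger sense. We then show that several further improvements one might ask for are impossible.

The idea is to replace the phase, a function of $x$, by a function on phase space fitted to the state. We fix units of length and time and regard $\hbar\in(0,1]$ as a number. The potential is smooth and bounded below, and each of its derivatives of order at least two is bounded. We put $h=p^2/2+V(x)$ and $H=\hat p^2/2+V(\hat x)$. States lie in the space $\Sigma$ with norm $\|\psi\|_\Sigma^2=\|\psi\|^2+\|\hat x\psi\|^2+\|\hat p\psi\|^2$, and are normalized unless stated otherwise.

Let $|z\rangle$ be the standard coherent states, with $|\langle z|z'\rangle|=e^{-|z-z'|^2/4\hbar}$. The Husimi measure of $\psi$ and the anti-Wick operator of a function $f$ are

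$$d\mu=\frac{|\langle z|\psi\rangle|^2}{\|\psi\|^2}\,dm,\qquad T_f=\int f(z)\,|z\rangle\langle z|\,dm,\qquad dm=\frac{dz}{(2\pi\hbar)^n}. \tag{2}$$

A bar denotes the average over $\mu$, and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$. With $X_f=(\nabla_pf,-\nabla_xf)$, we have the standard relations

$$T_1=1,\quad T_z=\hat z,\quad \langle T_f\rangle=\bar f,\quad \|T_f\psi\|\le\|f\|_\mu,\quad \frac i\hbar[T_f,\hat z]=T_{X_f}. \tag{3}$$

We will need one commutator estimate. Let $f$ be a real $C^2$ function with bounded Hessian. Let $G$ be a real $C^1$ function with bounded gradient, and suppose that

$$|\nabla G(y)|\le M(z)\big(1+|y-z|/\sqrt\hbar\big)^{2n+4}\quad\text{for all }y,z. \tag{4}$$

Then $\mathcal E=\frac i\hbar[H+T_f,T_G]-T_{X_{h+f}\cdot\nabla G}$ satisfies

$$|\langle\psi,\mathcal E\phi\rangle|\le C\sqrt\hbar\,\Lambda\,\|M\|_\mu\|\phi\|,\qquad \Lambda=1+\|\nabla^2f\|_\infty, \tag{5}$$

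where $C$ depends only on $V$ and $n$.

To prove this, rescale $z$ by $\sqrt\hbar$ and divide $h$ and $f$ by $\hbar$. This sets $\hbar=1$, replaces $M$ by $\sqrt\hbar M$, and does not increase the derivatives of $h$ and $f$ of order two or more. By (3), $\mathcal E$ is unchanged when an affine function is subtracted from the Hamiltonian, or a constant from $G$. Fix $z$, subtract $G(z)$ from $G$, and subtract from $p^2/2$, $V$ and $f$ their first-order Taylor polynomials at $z$. Call the remaining Hamiltonian operator $A$. For every $L$ we now have

$$|G(y)|+\Lambda^{-1}|X_{h+f}\cdot\nabla G(y)|\le CM(z)(1+|y-z|)^{2n+5},$$

$$|\langle y|A|y'\rangle|\le C_L\Lambda\,(1+|y-z|)^2(1+|y-y'|)^{-L}.$$

For $T_f$ the second bound follows from the Gaussian overlaps. For $V$ and $\hat p^2/2$ it follows by integration by parts in the position and momentum representations, respectively. Inserting the definition of $T_G$ in the commutator gives

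$$|\langle z|\mathcal E|z'\rangle|\le C\Lambda M(z)(1+|z-z'|)^{-2n-1}.$$

The last factor is integrable, so Young's inequality gives (5).

We now look for an equation $i\hbar\dot\psi=(H+\gamma T_w)\psi$, with a real function $w$ depending on $\psi$. Such an equation conserves the norm, and by (3)

$$\frac{d\bar z}{dt}=(\bar p,-\langle\nabla V\rangle)+\gamma\overline{X_w}. \tag{6}$$

The field $\gamma X_w$ would be exactly the friction if $\nabla w$ were equal to

$$\lambda(z)=(p,0).$$

This cannot hold everywhere, because $p\cdot dx$ is not closed. We can, however, impose it exactly on average, and as nearly as possible where the state is located.

Let $\mathcal F$ be the real Sobolev space with norm $\|k\|_*=\|(1-\Delta)^{(n+3)/2}k\|_{L^2(\mathbb R^{2n})}$. This norm controls the $C^2$ norm. For each $k\in\mathcal F$, the function

$$w_k(z)=\bar p\cdot(x-\bar x)+k(z)-(z-\bar z)\cdot\overline{\nabla k} \tag{7}$$

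satisfies $\overline{\nabla w_k}=\bar\lambda$. We define $k_0$ as the minimizer of

$$J(k)=\|\nabla w_k-\lambda\|_\mu^2+\hbar\|k\|_*^2 . \tag{8}$$

This is a regularized form of the projection onto gradients used in optimal transport [9]. The first term is the variance of $\nabla k-\lambda$. Hence the minimizer exists, is unique, and is given by

$$k_0=(\hbar+Q)^{-1}r,\qquad (k,Qk')_*=\mathrm{Cov}_\mu(\nabla k,\nabla k'),\qquad (r,k)_*=\mathrm{Cov}_\mu(\lambda,\nabla k), \tag{9}$$

where the covariances are summed over components and $Q\ge0$.

It remains to control the energy $E=\langle H\rangle$. The term $\gamma T_{w_k}$ changes it at the rate $\gamma P(k)$, where

$$P(k)=-\frac i\hbar\langle[H,T_{w_k}]\rangle=-|\bar p|^2+(q,k)_*,$$

$$(q,k)_*=\overline{\nabla k}\cdot(\bar p,-\langle\nabla V\rangle)-\langle B_k\rangle,\qquad B_k=\frac i\hbar[H,T_k]. \tag{10}$$

By (3), and (5) with constant $M$, we have $\|B_k\phi\|\le C\|k\|_*\|\phi\|_\Sigma$. So (10) defines an element $q\in\mathcal F$ with $\|q\|_*\le C\|\psi\|_\Sigma$, uniformly in $\hbar$.

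We switch $k_0$ off whenever it would supply energy, and add a small steepest-descent term. The latter is in the spirit of the energy-lowering terms of Gisin and of Bulgac et al. [10]. The resulting equation is

$$\boxed{\ i\hbar\dot\psi=H\psi+\gamma\Big[\bar p\cdot(\hat x-\bar x)+T_k-\overline{\nabla k}\cdot(\hat z-\bar z)\Big]\psi\ } \tag{11}$$

with

$$k=s\,k_0-\hbar q,\qquad s=\min\big\{1,\max\{0,-P(k_0)/\hbar\}\big\}. \tag{12}$$

We write $w=w_k$ for this choice of $k$.

The bracket in (11) depends only on the ray of $\psi$. The equation is therefore invariant under $\psi\to c\psi$ for every complex $c\ne0$. It is also covariant under translations and rotations applied to $\psi$ and $V$ together, since each of its ingredients is. Setting $k=0$ would give Albrecht's equation. From (6), (10) and (12) we obtain

$$\frac{d^2\langle x\rangle}{dt^2}+\gamma\frac{d\langle x\rangle}{dt}+\langle\nabla V\rangle=0, \tag{13}$$

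$$\frac{dE}{dt}=\gamma P(k)=\gamma\Big[-(1-s)|\bar p|^2+sP(k_0)-\hbar\|q\|_*^2\Big]\le0. \tag{14}$$

Each term in the last bracket is nonpositive.

Nodes cause no difficulty. *For every initial state in $\Sigma$, equation (11) has a unique solution in $C([0,\infty);\Sigma)$. On bounded time intervals and bounded subsets of $\Sigma$, the solution depends Lipschitz continuously on the data in the $L^2$ norm.*

In proving this we keep $\hbar$ fixed. If $O$ is symmetric and $\|O\phi\|\le C\|\phi\|_\Sigma$, then

$$|\langle\psi,O\psi\rangle-\langle\phi,O\phi\rangle|\le C(\|\psi\|_\Sigma+\|\phi\|_\Sigma)\|\psi-\phi\|.$$

The quantities $\bar z,Q,r,q$ are built from such expectation values, with bounds uniform over the unit ball of $\mathcal F$. Also $\|(\hbar+Q)^{-1}\|\le1/\hbar$. It follows that on $\Sigma$-bounded sets of unit vectors

$$\|(T_{w[\psi]}-T_{w[\phi]})\chi\|\le C\|\psi-\phi\|\,\|\chi\|_\Sigma. \tag{15}$$

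Further, $J(k_0)\le J(0)$ and the bound on $q$ give $\|\nabla w[\psi]\|_\infty\le C\|\psi\|_\Sigma$.

Now compute $w$ from a given path of states, bounded in $\Sigma$ and continuous in $L^2$, so that (11) becomes linear. The term linear in $\hat p$ is removed by a translation. Apart from $T_k$, we are left with a time-dependent potential whose derivatives of order at least two are bounded. Such a potential has a unitary propagator that is strongly continuous on $\Sigma$ and on its analogues with higher moments [11]. The operator $T_k$ is a bounded perturbation on all these spaces, because its coherent-state kernel has Gaussian decay. In particular, identities such as (6) and (14) can be derived for Schwartz data of the linear problem and extended by density. By (3), the linear solution obeys

$$\frac d{dt}\|\psi\|_\Sigma\le C\big(\|\psi\|_\Sigma+\|\nabla w\|_\infty\big). \tag{16}$$

Consider the $L^2$-continuous paths of unit vectors with $\Sigma$ norm at most $2\|\psi_0\|_\Sigma$. They form a complete space in the uniform $L^2$ metric. For a short time, (16) shows that solving the linear problem maps this space into itself. By (15) and Duhamel's formula the map is a contraction. For its fixed point the right side of (16) is at most $C\|\psi\|_\Sigma$, so the solution is global. Uniqueness and Lipschitz dependence follow from (15) and Gronwall's inequality.

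We turn to stationary states. In an eigenstate of $H$ all commutators with $H$ have zero mean. Then $\bar p=0$, $q=0$, $s=0$ and $w=0$, and the state is stationary. Conversely, *if $V\ge c|x|^2-C$ with $c>0$, the $L^2$ distance from any solution to one fixed eigenspace of $H$ tends to zero. The eigenvalue is at most $E(0)$.* In particular, a state with energy below the first excited level relaxes to the ground state.

The argument is LaSalle's invariance principle. By (14) the orbit is bounded in $\Sigma$, hence precompact in $L^2$. Its set of limit points is thus nonempty, compact and connected. The function $-P(k)$ is nonnegative, integrable along the orbit, and $L^2$-continuous on bounded subsets of $\Sigma$. By continuous dependence, it vanishes along the solution starting from any limit point.

Along that solution (14) gives $q=0$, and then (10) gives $\bar p=0$. Hence $w=0$, and by (6) also $\langle\nabla V\rangle=0$. Now (10) says that $\langle B_{k'}\rangle=0$ for every $k'\in\mathcal F$. The solution therefore obeys the linear Schrödinger equation and has a constant Husimi measure. This measure determines the ray, so the limit point is an eigenvector. Connectedness puts all limit points in the same eigenspace, and lower semicontinuity of $E$ bounds the eigenvalue.

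We come to the main property of (11). Call a compact set $K\subset\mathbb R^{2n}$ *exact* if there is a smooth function $S_0$ on phase space with $\nabla S_0=\lambda$ at every point of $K$. A point $(x_0,p_0)$ is exact, with $S_0=p_0\cdot x$. So is a compact piece of a graph $p=\nabla\varphi(x)$, with $S_0=\varphi(x)$. Finite disjoint unions of exact sets are exact, even if their projections to position space overlap.

Write $\mu_t$ for the Husimi measure of the solution, and put

$$\delta=\|\mathrm{dist}(\cdot,K)\|_{\mu_0},\qquad \varepsilon=\delta+\sqrt\hbar .$$

A coherent state centred in $K$ has $\delta=O(\sqrt\hbar)$. So does a WKB state $a\,e^{i\varphi/\hbar}$ with $a,\varphi\in C_c^\infty$, if $K$ contains the graph of $\nabla\varphi$ over $\operatorname{supp}a$. Indeed, integration by parts gives, for every $L$,

$$|\langle z|\psi\rangle|\le C_L\hbar^{n/4}\Big(1+\frac{|p-\nabla\varphi(x)|+\mathrm{dist}(x,\operatorname{supp}a)}{\sqrt\hbar}\Big)^{-L}.$$

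By the triangle inequality, the same holds for finite superpositions of such states that are disjoint in phase space.

Let $W_2$ be the quadratic Wasserstein distance, and let $\Phi_t\mu_0$ be the image of $\mu_0$ under the damped flow. *If $K$ is exact and $\delta\le1$, then on every interval $0\le t\le t_*$*

$$W_2(\mu_t,\Phi_t\mu_0)\le C\varepsilon,\qquad \Big|\frac{dE}{dt}+\gamma\,\overline{p^2}\Big|\le C\varepsilon, \tag{17}$$

*where $C$ depends only on $n,V,\gamma,K,t_*$.* No assumption is made about caustics. For linear Hamiltonian evolution, a bound of the first kind is due to Cotler and Hernández, following Golse and Paul [12]. The additional problem here is to control a generator that depends on the solution. In the proof, all constants are independent of $\hbar$ and of the state.

Take the functions $s(t)$ and $\bar p(t)$ from the solution. The second is bounded, by (14). Let $\Psi_t(z)=(x_t,p_t)$ be the flow of the auxiliary field

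$$Y_t(x,p)=\big(p,\,-\nabla V(x)-\gamma sp-\gamma(1-s)\bar p\big). \tag{18}$$

The spatial derivatives of $\Psi_t$ and of its inverse are uniformly bounded at each order. The sets $K_t=\Psi_t(K)$ stay in a fixed ball.

These sets remain exact. This is the familiar preservation of exact Lagrangians by conformally Hamiltonian flows [13], and we check it directly. Define $\sigma_t(z)$ by

$$\dot\sigma_t=-\gamma s\,\sigma_t+\tfrac12p_t^2-V(x_t)-\gamma(1-s)\bar p\cdot x_t,\qquad \sigma_0=S_0.$$

With differentials taken in $z$, equation (18) gives

$$\partial_t\,(p_t\cdot dx_t-d\sigma_t)=-\gamma s\,(p_t\cdot dx_t-d\sigma_t).$$

This one-form therefore vanishes at the points of $K$ for all $t$. Let $S_t$ be $\sigma_t\circ\Psi_t^{-1}$ times a fixed cutoff function equal to one near all the $K_t$. Then $\|S_t\|_*\le C$ and $|\nabla S_t-\lambda|\le C\,\mathrm{dist}(\cdot,K_t)$.

We use $S_t$ as a trial function in (8). Put

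$$\eta(t)^2=\|\mathrm{dist}(\cdot,K_t)\|_{\mu_t}^2+\hbar .$$

From $J(k_0)\le J(S_t)\le C\eta^2$ we get

$$\|\nabla w_{k_0}-\lambda\|_{\mu_t}+\sqrt\hbar\,\|k_0\|_*\le C\eta. \tag{19}$$

We also have $\|q\|_*\le C(1+\eta)$ and

$$\nabla w=s\nabla w_{k_0}+(1-s)(\bar p,0)-\hbar(\nabla q-\overline{\nabla q}).$$

Consequently

$$\|X_{h+\gamma w}-Y_t\|_{\mu_t}+\sqrt\hbar\,\big(1+\|\nabla^2w\|_\infty\big)\le C\eta. \tag{20}$$

This explains the coefficient $\hbar$ in (8). With it, the error of the fit and the quantum error in (5) are bounded by the same quantity.

Next let $\kappa$ be the probability density proportional to $(1+|z|^2/\hbar)^{-n-2}$, and put $\nu_t=\mu_t*\kappa$. The second moment of $\kappa$ is $C\hbar$, so $W_2(\mu_t,\nu_t)\le C\sqrt\hbar$. For $g\in C_c^\infty$, the function $G=g*\kappa$ satisfies (4) with $M=|\nabla g|*\kappa$. By Jensen's inequality,

$$\|\nabla G\|_{\mu_t}\le\|M\|_{\mu_t}\le\|\nabla g\|_{\nu_t}.$$

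Since $Y_t$ is Lipschitz, $\int Y_t\cdot\nabla G\,d\mu_t$ differs from $\int Y_t\cdot\nabla g\,d\nu_t$ by at most $C\sqrt\hbar\|\nabla g\|_{\nu_t}$. Now $\int g\,d\nu_t=\langle T_G\rangle$, so (5) with $f=\gamma w$, together with (20), gives

$$\Big|\frac d{dt}\int g\,d\nu_t-\int Y_t\cdot\nabla g\,d\nu_t\Big|\le C\eta\,\|\nabla g\|_{\nu_t}. \tag{21}$$

By the Riesz representation theorem in $L^2(d\nu_t\,dt)$, on any interval $[0,t_1]\subset[0,t_*]$ there is a vector field $e_t$ with

$$\partial_t\nu_t+\mathrm{div}\big((Y_t+e_t)\nu_t\big)=0,\qquad \int_0^{t_1}\|e_t\|_{\nu_t}^2dt\le C\int_0^{t_1}\eta^2dt .$$

We apply the superposition principle [9, Theorem 8.2.1]. It states that a weakly continuous probability solution of a continuity equation, with square-integrable velocity, is the law of a random integral curve $Z_t$ of that velocity. Gronwall's inequality gives $|Z_{t_1}-\Psi_{t_1}(Z_0)|\le C\int_0^{t_1}|e_t(Z_t)|\,dt$. Taking mean squares and returning from $\nu$ to $\mu$, we find

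$$W_2(\mu_{t_1},\Psi_{t_1}\mu_0)^2\le C\hbar+C\int_0^{t_1}\eta^2dt.$$

On the other hand, $\eta(t)\le W_2(\mu_t,\Psi_t\mu_0)+C\varepsilon$, because $\Psi_t$ is Lipschitz. A second use of Gronwall's inequality yields

$$\eta(t)+W_2(\mu_t,\Psi_t\mu_0)\le C\varepsilon. \tag{22}$$

We must still show that the switch $s$ has little effect. Apply (5) with $f=0$, $G=w_{k_0}$ and $M=|\nabla w_{k_0}|+\sqrt\hbar\|\nabla^2k_0\|_\infty$. Using $X_h\cdot\lambda=p^2$, (19) and (22), we obtain

$$\big|P(k_0)+\overline{p^2}\big|\le C\varepsilon\big(\|X_h\|_{\mu_t}+\varepsilon\big). \tag{23}$$

By (22), $\|X_h\|_{\mu_t}$ and $\|q\|_*$ are bounded. Let $I$ be the set of times in $[0,t_*]$ at which $s<1$. Outside $I$, equations (14) and (23) give the second bound in (17). On $I$ we have $P(k_0)>-\hbar$. There $\overline{p^2}$ and every term of (14) are $O(\varepsilon)$, so that bound holds again.

For the first bound, regard $u(t)=p_t$ and $F(t)=\nabla V(x_t)$ as elements of $L^2(\mu_0)$, and use the norm of that space. By (22), $|\bar p|\le\|u\|+C\varepsilon$. Comparing (18) with (1) gives

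$$W_2(\Psi_t\mu_0,\Phi_t\mu_0)\le C\varepsilon+C\int_I\|u\|\,dt . \tag{24}$$

Equation (18) also gives

$$\|\dot u+F\|\le C(\|u\|+\varepsilon),\qquad \|\dot F\|\le C\|u\|. \tag{25}$$

Thus $\|u\|+\|F\|+\varepsilon$ stays within fixed multiples of its initial value, which we call $N$. From (22) and (23),

$$\|u(t)\|\le C\sqrt{\varepsilon N}\qquad\text{for }t\in I. \tag{26}$$

Let $c_0>0$ be a small constant. If $\varepsilon\ge c_0N$, the integral in (24) is $O(\varepsilon)$ at once. Otherwise (26) shows, for $c_0$ small enough, that $\|F(t_0)\|\ge c_1N$ at each $t_0\in I$, with $c_1>0$ independent of $c_0$. For $|t-t_0|\le\tau$, (25) then implies

$$\|\dot u(t)+F(t_0)\|\le C(\sqrt{c_0}+\tau)N\le\tfrac12c_1N,$$

provided $c_0$ and $\tau$ are small constants. Hence $\|u(t)-u(t_0)\|\ge\frac12c_1N|t-t_0|$. If $t$ also belongs to $I$, (26) forces $|t-t_0|\le C\sqrt{\varepsilon/N}$.

Covering $[0,t_*]$ by intervals of length $\tau$, we see that $I$ has measure at most $C\sqrt{\varepsilon/N}$. By (26), the integral in (24) is again $O(\varepsilon)$. Together with (22), this completes the proof of (17).

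Let us compare (17) with the earlier equations. Those of Kostin and Albrecht add to $H$ a real potential $U[\psi](x)$. So does every equation of [6], once its vector potential is gauged away. For any such equation $dE/dt=-\int j\cdot\nabla U$, where $j$ is the probability current. Now take

$$\psi\propto a(x)\big[2+\cos(p_0\cdot x/\hbar)\big]+\hbar e^{-|x|^2},$$

with $p_0\ne0$ and a nonzero $a\ge0$ in $C_c^\infty$. This state has no nodes. It has $\delta=O(\sqrt\hbar)$ for the exact set $\operatorname{supp}a\times\{0,\pm p_0\}$, and $\overline{p^2}\to p_0^2/9$. Since $\psi$ is real, $j=0$, and all those equations give zero initial dissipation. Equation (11) gives the classical value $\gamma p_0^2/9$ in the limit.

*No wave equation can improve the order $\sqrt\hbar$ in the first bound of (17).* Take $V=|x|^2/2$ and the initial state $|0\rangle$. The density of $\Phi_t\mu_0$ has maximum $e^{n\gamma t}(2\pi\hbar)^{-n}$, whereas every Husimi density is at most $(2\pi\hbar)^{-n}$. After rescaling by $\sqrt\hbar$, the measure $\Phi_t\mu_0$ is independent of $\hbar$. For $t>0$ it lies outside the $W_2$-closed set of measures with density at most $(2\pi)^{-n}$. In the original variables, its distance from every Husimi measure is thus at least $c(t)\sqrt\hbar$, with $c(t)>0$.

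The survival of excited eigenstates is listed in [6] among the controversial features of Kostin's equation. It is in fact forced by the requirement that energy not increase. Assume $V\ge c|x|^2-C$. Let $R_t$ be any family of maps of the unit vectors of $\Sigma$, with $R_0$ the identity. Suppose that $R_t\psi$ is jointly $L^2$-continuous in $t$ and $\psi$ when $\psi$ is restricted to a finite-dimensional subspace. *If $E(R_t\psi)\le E(\psi)$ for all $\psi$ and $t\ge0$, then $R_t$ preserves every eigenspace of $H$.*

The proof is a linking argument of the kind used in minimax theory [14]. Let $\phi$ be a unit eigenvector with eigenvalue $E_\phi$. The claim is clear for the lowest level. Otherwise, let $\Pi$ project onto the finite-dimensional sum of all lower eigenspaces. For $v$ in the unit ball of that space, put

$$\psi_v=v+\sqrt{1-\|v\|^2}\,\phi .$$

The map $v\mapsto\Pi R_t\psi_v$ is the identity at $t=0$. It never vanishes on $\|v\|=1$, because there the energy stays below $E_\phi$. By homotopy invariance of the degree, it has a zero $v$ for each $t$. At this zero,

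$$E_\phi\le E(R_t\psi_v)\le E(\psi_v)\le E_\phi .$$

The last inequality is strict unless $v=0$. So $R_t\phi$ is orthogonal to the lower levels and has energy $E_\phi$, which places it in the eigenspace of $\phi$.

It follows that exactness cannot be dropped from (17) for any such evolution. The eigenstates of the one-dimensional oscillator $V=x^2/2$ with energy nearest $1/2$ have $\delta=O(\sqrt\hbar)$ for the unit circle, on which $\oint p\,dx\ne0$. They must stay fixed, while the classical flow shrinks the enclosed area.

Even if the energy is allowed to increase, the classical limit cannot hold for all states. For each $\hbar$, let $R$ be any map of the unit vectors of $\Sigma$ that is continuous on finite-dimensional subspaces and satisfies $R(-\psi)=-R(\psi)$. The last condition follows from covariance under constant phases. *For every $t>0$ and every compact $K$ of positive volume, there are states with $\delta=O(\sqrt\hbar)$ for which $W_2(\mu_{R\psi},\Phi_t\mu_\psi)$ stays bounded away from zero as $\hbar\to0$.*

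To see this we count states, as in the theory of localization operators [15]. For a bounded measurable set $D$, let $T_D$ be the anti-Wick operator of its indicator function. Its eigenvalues $\tau_j$ lie in $[0,1]$, and

$$\sum\tau_j=\frac{\operatorname{vol}D}{(2\pi\hbar)^n},\qquad \sum\tau_j^2=\int_D\!\int_De^{-|z-z'|^2/2\hbar}\,dm\,dm'=\frac{\operatorname{vol}D+o(1)}{(2\pi\hbar)^n}.$$

Let $L_D\subset\Sigma$ be the span of the eigenvectors with $\tau_j>1/2$. Its dimension differs from $\sum\tau_j$ by at most $2\sum\tau_j(1-\tau_j)=o(\hbar^{-n})$.

Choose a bounded open set $D\supset\Phi_t(K)$ with $\operatorname{vol}D<\operatorname{vol}K$. For small $\hbar$ we have $\dim L_D<\dim L_K$. The Borsuk–Ulam theorem then gives a unit vector $\psi\in L_K$ with $R\psi\perp L_D$, and hence $\mu_{R\psi}(D)\le1/2$. We can write $\psi=T_K\chi$ with $\|\chi\|\le2$, so that

$$\mathrm{dist}(z,K)\,|\langle z|\psi\rangle|\le\int|z-z'|\,e^{-|z-z'|^2/4\hbar}\,|\langle z'|\chi\rangle|\,dm'.$$

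Young's inequality gives $\delta\le C\sqrt\hbar$. Thus $\Phi_t\mu_\psi$ concentrates on $\Phi_t(K)$, while at least half of $\mu_{R\psi}$ remains a fixed distance away from that set. This proves the claim. It is a form of Liouville's theorem that does not rely on linearity.

The choice in [6] between an explicit phase and a preferred point is also forced, at any differential order, as long as the equation is local. Consider on the line a norm-conserving equation $\dot\psi=\mathcal N(\psi,\psi',\dots,\psi^{(l)})$. Suppose that $\mathcal N$ is smooth for $\psi\ne0$, has no explicit $x$, and is covariant under constant phases. Let the momentum be $\int j$, where $j$ is any local density invariant under translations and constant phases, and nonzero on some plane wave. *Then the free friction law $\frac d{dt}\int j=-\gamma\int j$ cannot hold for all smooth nodeless states.* As in [6], we assume tails for which these integrals converge.

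Indeed, take a state equal to that plane wave on an interval and decaying outside it. Lengthen the interval by $\ell$, translating one tail and adjusting its phase. On the interval, the two symmetries give $\dot\psi=b\psi$ with a constant $b$. The contributions of the tails do not depend on $\ell$, so conservation of the norm for all $\ell$ forces $\operatorname{Re}b=0$. Then $\partial_tj=0$ on the interval, and $\frac d{dt}\int j$ is independent of $\ell$. But $\int j$ changes linearly with $\ell$, a contradiction. An equation with the symmetries of (11) and the property (13) must therefore be nonlocal.

Finally, we do not claim that (11) is unique, nor have we derived it from a reservoir. The units and the norm in (8) are choices which affect the evolution at finite $\hbar$, although (13), (14) and (17) hold for each choice of units. The friction term depends on $V$ only through $s$ and $q$. If one prefers a term independent of $V$, one can take $k=k_0$. The same proofs then give the symmetries, global well-posedness, (13) and (17), but no longer the monotonicity of the energy or the statements on stationary states and relaxation. Whether generic solutions of (11) reach the ground state, rather than an excited level, remains open.
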